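\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Af}{\mathbb{A}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\la}{\lambda}
\newcommand{\dd}{\partial}
\DeclareMathOperator{\str}{Str}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\LIM}{LIM}

\begin{document}

\title{Zeta Forms and the Family Index Theorem by Rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}
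\maketitle

\section{Introduction and Preliminaries}

Let $P$ be an odd, self-adjoint, elliptic pseudodifferential operator
($\psi$do) of positive order, acting in a super bundle over a closed
manifold. The Atiyah--Bott--Seeley formula for its index comes from the
vanishing of $\zeta(P^2,s)=\str((P^2)^{-s})$. One way to see the vanishing
is to replace $P$ by $t^{1/2}P$. This multiplies the zeta function by
$t^{-s}$, while the $t$-derivative is the supertrace of a supercommutator.
Hence $s\,\zeta(P^2,s)=0$.

Scott \cite[Theorem 1.1]{Sc} extended the formula to families. The zeta
function becomes an exact differential form, and its values at the
non-positive integers give the transgression formula of the family index
theorem. The purpose of this paper is to give a short proof of Scott's
theorem, modelled on the argument above.

Let $\pi:M\to B$ be a smooth fibration with closed $n$-dimensional fibres,
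let $\Ee\to M$ be a Hermitian super bundle, and let $\pi_*(\Ee)$ be the
bundle of $\Ee$-valued half-densities along the fibres. We write $\Aa(B)$
for the smooth forms on $B$, and a subscript $[i]$ for the component of
degree $i$ on $B$. By a \emph{family} we mean an operator on
$\Aa(B,\pi_*(\Ee))$ which locally over $B$ is a finite sum of terms
$\omega\otimes Q$, where $\omega$ is a form and $Q$ is a smooth family of
classical $\psi$dos of constant real order. The Schwartz kernel of $Q$ is
denoted $K(Q)$.

Let $P=(P_z)_{z\in B}$ be odd, self-adjoint and elliptic, of real order
$r/2>0$. A superconnection \emph{adapted} to $P$ is an odd operator
$\Af=\sum_i\Af_{[i]}$ in which $\Af_{[0]}=P$, the component $\Af_{[1]}$ is
a connection, and locally $\Af=d+\Theta$ for a family $\Theta$. The orders
of the components of positive degree are unrestricted. Put $F=\Af^2$ and
\[
\Af_t=\sum_i t^{(1-i)/2}\Af_{[i]},\qquad F_t=\Af_t^2,\qquad
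\dot\Af_t=\dd_t\Af_t,\qquad \dot\Af=\dot\Af_1 .
\]
The Chern character form is $\ch(\Af_t)=\str(e^{-F_t})$.

Suppose that $\dim\Ker P_z$ is constant. If $\Pi_0$ is the orthogonal
projection onto $\Ker P$, then $\nabla^0=\Pi_0\Af_{[1]}\Pi_0$ is a
connection on that bundle. For a family $Q$ and large $\re s$, the zeta
forms are
\[
\zeta(Q,F,s)=\str(QF^{-s}),\qquad \zeta(F,s)=\zeta(I,F,s).
\]
The powers are defined in \eqref{e:powers}, with the negative real axis as
spectral cut. For a meromorphic function $\phi$ and an integer $k\ge0$ we
set
\begin{equation}\label{e:value}
\phi(-k)=(-1)^k\,k!\,\Res_{s=-k}\Gamma(s)\phi(s).
\end{equation}
This is the ordinary value if $\phi$ is regular at $-k$, so the convention
only removes the need for a regularity hypothesis. Finally, $\LIM$ is the
constant term of an asymptotic expansion in powers of $t$ and $\log t$ as
$t\to0+$.

\begin{thm}[Scott]\label{t:1}
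Let $\Af$ be adapted to $P$, and let $\dim\Ker P_z$ be constant.

{\rm(i)} The zeta forms extend meromorphically to $\mathbb C$, and
$\zeta(F,s)$ is canonically exact:
\begin{equation}\label{e:exact}
\zeta(F,s)=d\,T(\Af,s),\qquad
T(\Af,s)=\sum_{j\ge1}\frac{s}{s+j}\,\zeta(\dot\Af,F,s+1)_{[2j-1]} .
\end{equation}
In particular, for either choice of sign,
\begin{equation}\label{e:sum}
\sum_{k=0}^{\dim B}\frac{(\pm1)^k}{k!}\,\zeta(F,-k)=d\tau^{\pm},\qquad
\tau^\pm=\sum_{k=0}^{\dim B}\frac{(\pm1)^k}{k!}\,T(\Af,-k).
\end{equation}

{\rm(ii)} The integral
$\eta_t=\int_t^\infty\str(\dot\Af_\sigma e^{-F_\sigma})\,d\sigma$
converges. When $\Af$ is replaced by $\Af_t$, the regularized limit of
\eqref{e:sum} is, degree by degree, the formula
\begin{equation}\label{e:index}
\ch(\Ker P,\nabla^0)=\LIM\bigl(\ch(\Af_t)-d\eta_t\bigr)
=\LIM\ch(\Af_t)-d\,\LIM\eta_t .
\end{equation}

{\rm(iii)} For large $m$, the kernel of $\dd_\la^m(F-\la)^{-1}$ on the
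diagonal has an asymptotic expansion in terms $(-\la)^{-\nu}$ and
$(-\la)^{-\nu}\log(-\la)$ as $\la\to\infty$ with $|\arg(-\la)|\le\pi/4$.
In degree $d$, write the terms with $\nu=m+1+d/2$ as
\begin{equation}\label{e:A}
A_{[d]}(x)\,\Gamma(\nu)(-\la)^{-\nu}
+A'_{[d]}(x)\,\dd_\nu\bigl(\Gamma(\nu)(-\la)^{-\nu}\bigr).
\end{equation}
Then $A=\sum_d A_{[d]}$ does not depend on $m$, and
\[
\LIM\ch(\Af_t)=\int_{M/B}\str(A(x)).
\]
\end{thm}

\noindent{\bf Remarks.}

\noindent[1] Scott states \eqref{e:sum} with the upper sign. The two
choices give the same equation in the limit, with both sides multiplied by
$(-1)^k$ in degree $2k$.

\noindent[2] The coefficient $A$ is a smooth vertical density with values
in $\pi^*(\wedge T^*B)\otimes\operatorname{End}\Ee$, regarded in \cite{Sc}
as a form on $M$. The statement there has $(F-\la)^{-m}$ in place of
$\dd_\la^m(F-\la)^{-1}$ and omits the universal constants. The
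normalization \eqref{e:A} is needed already when $B$ is a point, where
$\str\dd_\la^m(P^2-\la)^{-1}=m!\,\ind(P)(-\la)^{-m-1}$.

\noindent[3] For large $\re s$, equation \eqref{e:scaling} gives
$T(\Af,s)=s\int_1^\infty\zeta(\dot\Af_\sigma,F_\sigma,s+1)\,d\sigma$. This
is the primitive of \cite[Proposition 5.1]{Sc}, once the factor $s$ and the
shift coming from $\dd_\la\la^{-s}$ are restored.

\medskip

The proof in \cite{Sc} has three main ingredients. The first is a
resolvent expansion obtained from the weakly parametric calculus
\cite{GS1,GH} and converted into a pole structure by \cite{GS2}. The second
is the Berline--Vergne analysis of the limit $t\to\infty$
\cite[Chapter 9]{BGV}. The third is a term-by-term determination of which
expansion coefficients are exact. Scott's forms were studied further by
Paycha--Scott \cite{PS} and Mickelsson--Paycha \cite{MP}, with emphasis on
closedness and locality.

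Here none of the three ingredients is needed. For $\re s>1$ the integral
defining $F^{-s}$ requires no decay of the resolvent, so the ordinary
symbol calculus gives the continuation, for all real orders at once.
Exactness is the identity
$(s+j)\zeta(F,s)_{[2j]}=s\,d\,\zeta(\dot\Af,F,s+1)_{[2j-1]}$, found by
differentiating the rescaling at $t=1$. The large time analysis is replaced
by the observation that $\Pi P\Pi$ has form degree at least two, where
$\Pi$ is the Riesz projection of $F$ at zero.

The tools themselves are old. The parametrix and the homogeneity argument
for complex powers are Seeley's \cite{S}. Heat expansions were derived from
zeta functions by Duistermaat--Guillemin \cite{DG}. The variation formula
is that of Quillen and Bismut \cite{Q,B}, in the resolvent form of
\cite[Proposition 4.1]{Sc}. Spectral projections with form coefficients
appear in \cite[\S4.b]{G} and \cite[\S8]{BSW}. We prove what we use from
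these sources. For Theorem~\ref{t:1} we assume only the basic $\psi$do
calculus \cite[Chapter I]{Sh}: composition, change of coordinates, Sobolev
continuity and elliptic regularity, with their usual uniformity on bounded
sets of symbols.

The same method gives Scott's application to the Chern class
\cite[Theorem 1.4]{Sc}. For a family $D$ of Dirac operators, define the
zeta-Chern form $\cc_\zeta(\Af)$ by letting $-\log\cc_\zeta(\Af)$ be the
coefficient of $s$ in the Laurent series of $\zeta(I+F,s)$ at $0$. In
finite rank, the forms $\cc(V,\nabla)=\exp\str\log(I+\nabla^2)$ and
$\ch(V,\nabla)=\str e^{-\nabla^2}$ satisfy
\begin{equation}\label{e:newton}
\log\cc(V,\nabla)=-\sum_{j\ge1}(j-1)!\,\ch(V,\nabla)_{[2j]} .
\end{equation}

\begin{thm}[Scott]\label{t:2}
Let $D$ be the family of Dirac operators of a Clifford connection on a
Riemannian fibration of even-dimensional spin manifolds, and let $\Af$ be
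adapted to $D$. Then $\cc_\zeta(\Af)$ is closed and represents
$\cc(\Ind D)$, whatever the choice of $\Af$. If $\dim\Ker D_z$ is constant,
then
\[
\cc(\Ker D,\nabla^0)=\cc_\zeta(\Af_t)+d\omega_t
\]
with $\omega_t$ given by \eqref{e:omega}. For the Bismut superconnection,
\[
\lim_{t\to0+}\cc_\zeta(\Af_t)=\prod_{j\ge1}e^{-(j-1)!\,\Omega_{[2j]}},
\qquad
\Omega=(2\pi i)^{-n/2}\int_{M/B}\widehat A(M/B)\ch'(\Ee).
\]
\end{thm}

Here $\ch'(\Ee)$ is the relative Chern character form. The constants in the
last formula differ between Sections 1 and 6 of \cite{Sc}; ours are those
dictated by \eqref{e:newton}. Theorem~\ref{t:2}, unlike Theorem~\ref{t:1},
uses Bismut's index theorem as an input.

\section{Zeta Forms and Asymptotic Expansions}\label{s:analysis}

All the objects constructed are canonical, so we may work over a small ball
in $B$ on which $M$ and $\Ee$ are trivialized. Estimates are understood to
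hold locally uniformly in $z\in B$, and for every $z$-derivative.

Write $F=\Delta+W$, where $\Delta=P^2$ has order $r$ and principal symbol
$p>0$, and $W$ has positive form degree. Fix a finite atlas of relatively
compact charts on the fibre. The eigenvalues of $\Delta_z$ are continuous
in $z$, and $0$ has constant multiplicity. So we can choose $c>0$ such that
the non-zero spectrum of $\Delta$, and the spectrum of $p(z,x,\xi)$ for
$|\xi|\ge1/2$, lie in $[2c,\infty)$. Let
\[
\Sigma=\{|\la|\le c\}\cup\{|\arg\la|\ge\pi/4\},\qquad
\Sigma'=\Sigma\cap\{|\la|\ge c/2\}.
\]
A point $y\ge 2c$ is at distance at least $y/2$ from $\Sigma$. Let $C$ be
the boundary of $\Sigma$, oriented counterclockwise around $[2c,\infty)$,
and let $C_0$ be the counterclockwise circle $|\la|=c/2$.

An operator has \emph{order} $\le a$ if it is bounded from $H^{u+a}$ to
$H^u$ for every $u$, uniformly in $\la\in\Sigma'$ if it depends on $\la$.
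By Sobolev embedding, an operator of order $<-n-2l$ has a $C^l$ kernel,
bounded in terms of these norms.

The resolvent $R=(\Delta-\la)^{-1}$ has order $\le-r$. Indeed,
$(I+\Delta)R$ is uniformly bounded on $L^2$ by the spectral theorem. It
commutes with the isomorphisms $(I+\Delta)^k:H^{kr}\to L^2$,
$k\in\mathbb Z$, so by interpolation it is uniformly bounded on every
$H^u$. The $z$-derivatives are handled by $\dd_zR=-R(\dd_z\Delta)R$.
Since $W$ raises form degree,
\begin{equation}\label{e:G}
G:=(F-\la)^{-1}=\sum_{k=0}^{\dim B}(-1)^kR(WR)^k .
\end{equation}
Every non-zero term of $G^m$ contains at least $m$ factors $R$ and at most
$\dim B$ factors $W$. Hence $G^m$ has order $\le w-mr$, with $w$
independent of $m$.

For $\re s>1$ and $t>0$, define
\begin{equation}\label{e:powers}
F^{-s}=\frac{i}{2\pi}\int_C\la^{-s}G\,d\la,\qquad
e^{-tF}=\frac{i}{2\pi}\int_{C+C_0}e^{-t\la}G\,d\la=e_+^{-tF}+e_0^{-tF},
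\end{equation}
where $e_+^{-tF}$ and $e_0^{-tF}$ are the integrals over $C$ and $C_0$. Put
$\Pi=\frac{i}{2\pi}\int_{C_0}G\,d\la$. The identity $FG=I+\la G$ and
Cauchy's theorem give
\begin{equation}\label{e:shift}
F^{-s}=F^kF^{-s-k},\qquad
e_0^{-tF}=\sum_{k\ge0}\frac{(-t)^k}{k!}F^k\Pi .
\end{equation}
The sum is finite, because by \eqref{e:G} the singularity of $G$ at $0$ is
at most a pole.

If $(-1)^{m-1}g^{(m-1)}=(m-1)!\,f$, then integration by parts using
$\dd_\la G=G^2$ gives
\begin{equation}\label{e:parts}
\int fG\,d\la=\int gG^m\,d\la,\qquad
\int f'G\,d\la=-m\int gG^{m+1}\,d\la .
\end{equation}
We use this for $f=\la^{-s}$ on $C$ with $\re s>m$, for $f=e^{-t\la}$ on
either contour, and for $f=1$ on $C_0$. In these cases $g$ is a multiple of
$\la^{m-1-s}$, $e^{-t\la}$ and $\la^{m-1}$ respectively. It follows that
$\Pi$ and the heat operators are smoothing. It also follows that for
$\re s>m$ the power $F^{-s}$ agrees with that of \cite[\S3]{Sc} and has
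order $\le w-mr$, with norms $O(e^{\pi|\im s|/4})$ in vertical strips.

Call a meromorphic function on $\mathbb C$, with values in smooth sections,
\emph{moderate} if it has the following two properties. Its poles are real
and finite in number in each right half-plane. In each $C^l$ norm it is
$O(e^{\pi|\im s|/4})$ as $|\im s|\to\infty$ in vertical strips.

\begin{prop}\label{p:mero}
For every family $Q$, the diagonal kernel $K(QF^{-s})(x,x)$ extends from
large $\re s$ to a moderate function with at most simple poles. Hence so
does $\zeta(Q,F,s)$.
\end{prop}

\begin{proof}
We first approximate $G$ by operators with homogeneous symbols. Put
$q=(p-\la)^{-1}$. In a chart, an \emph{elementary symbol} of degree $a$ is
a finite sum of products of copies of $q$ and of $\la$-independent
homogeneous matrix symbols, each product having total degree $a$ when $q$
is given degree $-r$. Such a symbol satisfies
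\[
h(x,t\xi,t^r\la)=t^ah(x,\xi,\la).
\]
Derivatives of elementary symbols in $z,x,\xi$ are elementary, since
$\dd q=-q(\dd p)q$. Moreover $q=O(|\xi|^{-r})$ for $|\xi|\ge1/2$, uniformly
in $\la\in\Sigma$. Let $\chi(\xi)$ be smooth, equal to $0$ for
$|\xi|\le1/2$ and to $1$ for $|\xi|\ge1$. Then $\chi h$ stays bounded in
the ordinary symbol class $S^a$ as $\la$ ranges over $\Sigma$.

Let $\Hh^a$ consist of the $\la$-dependent $\psi$dos which are bounded in
$\Psi^a$ and whose local symbols have expansions $\sum_j\chi h_{a-j}$,
uniformly in $\la\in\Sigma$, with $h_{a-j}$ elementary of degree $a-j$. The
formulas for change of coordinates and for composition involve only
products and derivatives of symbols. So this class is well defined, it
contains the classical operators of order $a$, and
$\Hh^a\Hh^b\subset\Hh^{a+b}$.

Choose functions $\varphi_i$ supported in the charts with
$\sum\varphi_i^2=1$. For $h=1,q,pq$ set
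$\Op(h)=\sum\varphi_i\op(\chi h)\varphi_i$, where $\op$ is the usual
quantization in a chart. Since $\la q=pq-1$,
\[
E:=I-(\Delta-\la)\Op(q)
=\bigl(I-\Op(1)\bigr)+\bigl(\Op(pq)-\Delta\Op(q)\bigr).
\]
The first bracket is smoothing and independent of $\la$. The second is a
difference of two elements of $\Hh^0$ with the same leading symbol. Thus
$E\in\Hh^{-1}$. Iterating $R=\Op(q)+RE$ gives
\[
R=\Op(q)(I+E+\dots+E^{J-1})+RE^J ,
\]
which is an element of $\Hh^{-r}$ plus an operator of order $\le-r-J$.

Now fix $l$, substitute this into \eqref{e:G}, and take $J$ large. Near a
point of the diagonal, $QG$ becomes a finite sum of terms
$\omega\otimes\op(\chi h)$ with $h$ elementary, plus an operator whose
kernel is bounded in $C^l$ uniformly on $C$. We integrate against
$\la^{-s}$, noting that
$|\la^{-s}|\le|\la|^{-\re s}e^{\pi|\im s|/4}$ on $C$. The remainder
contributes a $C^l$-valued function which is holomorphic for $\re s>1$ and
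has the required growth there.

A term $\op(\chi h)$ of degree $a$ contributes $\op(\chi h_s)$, where
\[
h_s(x,\xi)=\frac{i}{2\pi}\int_C\la^{-s}h(x,\xi,\la)\,d\la .
\]
On $1/2\le|\xi|\le1$ this too is holomorphic for $\re s>1$, with the same
growth. For $|\xi|=1$ and $t\ge1$, substitute $\la=t^r\mu$ and deform
$t^{-r}C$ to $C$ within $\Sigma$. This gives
$h_s(x,t\xi)=t^{a+r-rs}h_s(x,\xi)$. For large $\re s$ the diagonal kernel
of $\op(\chi h_s)$ is therefore $(2\pi)^{-n}$ times
\[
\int_{|\xi|\le1}\chi h_s\,d\xi
+\frac{1}{rs-r-a-n}\int_{|\xi|=1}h_s\,dS(\xi).
\]
As $l$ was arbitrary, the assertion holds in $\re s>1$. Applying this to
$QF^k$ and using \eqref{e:shift} proves it in $\re s>1-k$, for every $k$.
\end{proof}

For a moderate function $\phi$, and $\gamma>0$ to the right of its poles,
put
\[
\Mm\phi(t)=\frac1{2\pi i}\int_{\re s=\gamma}\Gamma(s)\,t^{-s}\phi(s)\,ds .
\]
In vertical strips, $\Gamma(s)$ decays like $e^{-\pi|\im s|/2}$ up to a
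power of $|\im s|$, so the line of integration can be moved freely. Moving
it to the right shows that $\Mm\phi(t)=O(t^{-\gamma})$ on $(0,\infty)$ for
every large $\gamma$. Moving it to the left gives
\begin{equation}\label{e:expansion}
\Mm\phi(t)\sim\sum_{s_0}\Res_{s=s_0}\Gamma(s)\,t^{-s}\phi(s),
\qquad t\to0+ .
\end{equation}
This holds in every $C^l$ norm, so $\LIM$ commutes with $d$ on such
functions. The residue at $s_0$ is $t^{-s_0}$ times a polynomial in
$\log t$ whose constant term is $\Res_{s_0}\Gamma\phi$. By
\eqref{e:value}, for integers $j,k\ge0$ we obtain
\begin{equation}\label{e:LIM}
\begin{gathered}
\LIM\,t^{-k}\Mm\phi(t)=\frac{(-1)^k}{k!}\,\phi(-k),\\
\LIM\,\bigl(t^{-s-j}\phi(s)\bigr)\big|_{s=-k}=
\begin{cases}\phi(-k),&j=k,\\0,&j\ne k.\end{cases}
\end{gathered}
\end{equation}

For $\la\in C$ we have
$e^{-t\la}=\frac1{2\pi i}\int_{\re s=\gamma}\Gamma(s)(t\la)^{-s}ds$.
Inserting this into \eqref{e:powers} and using Fubini's theorem gives
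\begin{equation}\label{e:mellin}
Qe_+^{-tF}=\frac1{2\pi i}\int_{\re s=\gamma}\Gamma(s)\,t^{-s}\,QF^{-s}\,ds .
\end{equation}
For large $\gamma$ the integral converges in the space of continuous
kernels, by \eqref{e:parts}. We may therefore restrict it to the diagonal
and take supertraces.

\section{Homotopy and Scaling Properties}

Let $\delta_t$ multiply components of form degree $i$ by $t^{-i/2}$. It is
an algebra automorphism which commutes with $\str$, and
$\Af_t=t^{1/2}\delta_t\Af$. Hence $F_t=t\,\delta_tF$ and, by a change of
variable in \eqref{e:powers},
\begin{equation}\label{e:scaling}
F_t^{-s}=t^{-s}\delta_t(F^{-s}),\qquad
e^{-F_t}=\delta_t(e^{-tF}),\qquad
\dot\Af_t=t^{-1/2}\delta_t\dot\Af .
\end{equation}
The middle identity holds for $e_+$ and $e_0$ separately. Note that
$\dot\Af=\frac12\sum_i(1-i)\Af_{[i]}$ does not contain the connection, so
it is an odd family. The supertrace of an even operator is an even form,
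and that of an odd operator is an odd form.

\begin{lem}\label{l:variation}
Let $\Af_v$ be the path of rescaled superconnections, or a line segment of
superconnections adapted to $P$. Put $F_v=\Af_v^2$. Then, for large
$\re s$,
\[
\dd_v\zeta(F_v,s)=-s\,d\,\zeta(\dot\Af_v,F_v,s+1),\qquad
\dd_v\ch(\Af_v)=-d\,\str(\dot\Af_ve^{-F_v}).
\]
\end{lem}

\begin{proof}
The supertrace vanishes on the supercommutator of two operators whose
orders have sum less than $-n$. Writing $\Af_v=d+\Theta$, we get
$d\str S=\str[\Af_v,S]$ for $S$ of sufficiently negative order. The
resolvent $G$ of $F_v$ commutes with $\Af_v$, and
$\dd_vG=-G[\Af_v,\dot\Af_v]G$. So for large $m$,
\[
\dd_v\str G^m=-m\str\bigl([\Af_v,\dot\Af_v]G^{m+1}\bigr)
=-m\,d\str(\dot\Af_vG^{m+1}).
\]
Locally in $v$ the contours can be kept fixed. Integrate against $g$ and
apply \eqref{e:parts} with $f=\la^{-s}$ and with $f=e^{-\la}$.
\end{proof}

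\begin{lem}\label{l:kernel}
The forms
\[
\str(e_0^{-F_t})-\ch(\Ker P,\nabla^0)\qquad\text{and}\qquad
\int_t^\infty\str(\dot\Af_\sigma e_0^{-F_\sigma})\,d\sigma
\]
are polynomials in $t^{-1/2}$ without constant term.
\end{lem}

\begin{proof}
Write $O_i$ for any operator which raises form degree by at least $i$. The
operator $\Pi$ is even and smoothing. It is idempotent by the resolvent
identity, it commutes with $\Af$ because $G$ does, and $\Pi=\Pi_0+O_1$ by
\eqref{e:G}. Since $P\Pi_0=\Pi_0P=0$,
\[
\Pi P\Pi=(\Pi-\Pi_0)P(\Pi-\Pi_0)=O_2 .
\]
Consequently $\Pi\Af\Pi=\nabla^0+O_2$ and $\Pi\dot\Af\Pi=O_2$. As
$F\Pi=(\Pi\Af\Pi)^2$, it follows that
\[
F^k\Pi=(\nabla^0)^{2k}\Pi_0+O_{2k+1},
\]
and that $\str(\dot\Af F^k\Pi)=\str(\Pi\dot\Af\Pi\,F^k\Pi)$ has form degree
at least $2k+2$. By \eqref{e:shift} and \eqref{e:scaling},
\begin{align*}
\str(e_0^{-F_t})&=\sum_k\frac{(-t)^k}{k!}\,\delta_t\str(F^k\Pi),\\
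\str(\dot\Af_te_0^{-F_t})
&=t^{-1/2}\sum_k\frac{(-t)^k}{k!}\,\delta_t\str(\dot\Af F^k\Pi).
\end{align*}
The first expression is $\ch(\Ker P,\nabla^0)$ plus finitely many positive
powers of $t^{-1/2}$. The second contains finitely many powers $t^{-i/2}$,
all with $i\ge3$.
\end{proof}

\section{The Family Index Theorem}

We now prove Theorem~\ref{t:1}. Put
\[
Z_j(s)=\zeta(F,s)_{[2j]},\qquad
Y_j(s)=\zeta(\dot\Af,F,s)_{[2j-1]},\qquad
T_j(s)=\frac{s}{s+j}\,Y_j(s+1),
\]
so that $Y_0=T_0=0$. These functions are moderate by
Proposition~\ref{p:mero}, and $\zeta(F,s)=\sum_jZ_j(s)$ by parity.

\begin{proof}[Proof of {\rm(i)}]
By \eqref{e:scaling}, $\zeta(F_t,s)_{[2j]}=t^{-s-j}Z_j(s)$. Differentiating
at $t=1$ and using Lemma~\ref{l:variation}, we find
\[
(s+j)\,Z_j(s)=s\,dY_j(s+1).
\]
So $Z_j=dT_j$ for large $\re s$, and hence everywhere. This is
\eqref{e:exact}, and \eqref{e:sum} follows by taking values at $s=-k$.
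\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Since $(\Af_t)_\sigma=\Af_{t\sigma}$, replacing $\Af$ by $\Af_t$ replaces
$\dot\Af$ by $t\dot\Af_t$. By \eqref{e:scaling} it therefore multiplies
both $Z_j(s)$ and $T_j(s)$ by $t^{-s-j}$. The second formula in
\eqref{e:LIM} shows that the regularized limit of \eqref{e:sum} reads, in
degree $2k$,
\begin{equation}\label{e:limit}
\frac{(\pm1)^k}{k!}\,Z_k(-k)=d\,\frac{(\pm1)^k}{k!}\,T_k(-k).
\end{equation}
It remains to identify the two sides. From \eqref{e:mellin} and
\eqref{e:scaling},
\[
\str(e_+^{-F_t})_{[2k]}=t^{-k}\Mm Z_k(t).
\]
In the same way, with $\gamma$ large,
\begin{align*}
\int_t^\infty\str(\dot\Af_\sigma e_+^{-F_\sigma})_{[2k-1]}\,d\sigma
&=\frac1{2\pi i}\int_{\re s=\gamma}\Gamma(s+1)Y_k(s+1)
\int_t^\infty\sigma^{-s-k-1}\,d\sigma\,ds\\
&=t^{-k}\Mm T_k(t),
\end{align*}
and the double integral converges absolutely. Now add the contributions of
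$e_0$ from Lemma~\ref{l:kernel}. We see that $\eta_t$ converges, that
$\ch(\Af_t)$ and $\eta_t$ have expansions as $t\to0+$, and, by the first
formula in \eqref{e:LIM}, that
\begin{align*}
\bigl(\LIM\ch(\Af_t)-\ch(\Ker P,\nabla^0)\bigr)_{[2k]}
&=\frac{(-1)^k}{k!}\,Z_k(-k),\\
(\LIM\eta_t)_{[2k-1]}&=\frac{(-1)^k}{k!}\,T_k(-k).
\end{align*}
Thus \eqref{e:limit} is the degree $2k$ part of \eqref{e:index}. In odd
degrees all terms of both formulas vanish.
\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
By Proposition~\ref{p:mero}, $\Gamma(s)K(F^{-s})(x,x)$ has at most double
poles. So \eqref{e:shift}, \eqref{e:expansion} and \eqref{e:mellin} give
\begin{equation}\label{e:heat}
K(e^{-tF})(x,x)=\sum_{\alpha<N}
\bigl(a_\alpha(x)+a'_\alpha(x)\log t\bigr)t^\alpha+O(t^N)
\end{equation}
for all $t>0$, whenever $N>\dim B$ and $-N$ is not a pole. By
\eqref{e:scaling},
\[
\LIM\ch(\Af_t)_{[d]}=\int_{M/B}\str(a_{d/2})_{[d]} .
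\]

Let $m\ge1$, $|\arg\mu|\le\pi/4$ and $\re\mu>c$. Then
\[
\int_0^\infty t^me^{-\mu t}e^{-tF}\,dt
=\frac{i}{2\pi}\int_{C+C_0}\frac{m!\,G}{(\la+\mu)^{m+1}}\,d\la
=\dd_\la^mG\big|_{\la=-\mu}.
\]
The last step is Cauchy's formula in $\Sigma'$, where $G$ is holomorphic
and bounded. By \eqref{e:shift} and \eqref{e:mellin}, the whole kernel of
$e^{-tF}$ is $O(t^{-\gamma}+t^{\dim B})$ for some $\gamma$. For $m>\gamma$
the first integral therefore converges in the space of continuous kernels,
and we may insert \eqref{e:heat}.

The remainder contributes $O(|\mu|^{-m-1-N})$. With $\nu=m+1+\alpha$, the
terms $t^\alpha$ and $t^\alpha\log t$ contribute $\Gamma(\nu)\mu^{-\nu}$
and $\dd_\nu(\Gamma(\nu)\mu^{-\nu})$. This proves the resolvent expansion,
and comparison with \eqref{e:A} gives $A_{[d]}=(a_{d/2})_{[d]}$.
\end{proof}

\section{Application to Zeta-Chern Forms}

For Theorem~\ref{t:2} we quote Bismut's theorem \cite{B},
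\cite[\S9.5 and Theorem 10.23]{BGV}: \emph{for the Bismut superconnection,
$\ch(\Af_t)$ is a closed form representing $\ch(\Ind D)$, and it tends to
$\Omega$ as $t\to0+$.} Characteristic classes are normalized as in
\eqref{e:newton}, without factors of $2\pi i$.

\begin{proof}[Proof of Theorem~\ref{t:2}]
Section~\ref{s:analysis} used only that $F_{[0]}$ is classical, elliptic
and non-negative, with kernels of constant dimension. It therefore applies
to $F+\frac12$ and $F+1$ with no hypothesis on $\Ker D$. Writing
$e^{-uF}=e^{u/2}e^{-u(F+1/2)}$, we see that $\str(Qe^{-uF})$ is
$O(e^{u/2})$ as $u\to\infty$, and has an expansion in powers of $u$ and
$\log u$ as $u\to0+$. The proof of the second formula in
Lemma~\ref{l:variation} also applies, with the contour for $F+\frac12$
translated by $-\frac12$.

For any form $\beta_u$ with this growth and such an expansion, let
$L(\beta_u)$ be the coefficient of $s$ at $s=0$ in the meromorphic
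continuation of
\[
\frac1{\Gamma(s)}\sum_{j\ge1}\int_0^\infty u^{s+j-1}e^{-u}
\bigl((\beta_u)_{[2j-1]}+(\beta_u)_{[2j]}\bigr)\,du .
\]
Then $L(d\beta_u)=dL(\beta_u)$ for odd $\beta_u$. If $\beta_u$ is bounded
near $u=0$, then $L(\beta_u)$ is the sum of the integrals at $s=0$. In
particular, on even forms independent of $u$, the map $L$ multiplies the
component of degree $2j>0$ by $(j-1)!$.

For large $\re s$ we have
$\Gamma(s)(I+F_t)^{-s}=\int_0^\infty u^{s-1}e^{-u}e^{-uF_t}du$, and
\eqref{e:scaling} gives
$\str(e^{-uF_t})_{[2j]}=u^j\ch(\Af_{ut})_{[2j]}$. The term $j=0$ does not
depend on $u$, by Lemma~\ref{l:variation}, so it contributes a constant to
$\zeta(I+F_t,s)$. Hence
\begin{equation}\label{e:logc}
\log\cc_\zeta(\Af_t)=-L\bigl(\ch(\Af_{ut})\bigr).
\end{equation}
Each assertion follows from this formula.

First take $t=1$ and insert
$\ch(\Af_u)=\ch(\Af)+d\int_u^1\str(\dot\Af_\sigma e^{-F_\sigma})\,d\sigma$.
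Then $\log\cc_\zeta(\Af)$ differs from $-\sum_{j\ge1}(j-1)!\ch(\Af)_{[2j]}$
by an exact form. By Lemma~\ref{l:variation} and Bismut's theorem,
$\ch(\Af)$ is closed and represents $\ch(\Ind D)$. So by \eqref{e:newton},
$\cc_\zeta(\Af)$ is closed and represents $\cc(\Ind D)$.

Next suppose that $\dim\Ker D_z$ is constant. By Lemma~\ref{l:kernel} and
the decay of $\Mm Z_k$, the form $\ch(\Af_t)$ tends to
$\ch(\Ker D,\nabla^0)$ as $t\to\infty$. Lemma~\ref{l:variation} then gives
$\ch(\Af_{ut})=\ch(\Ker D,\nabla^0)+d\eta_{ut}$. With
$\theta_t=L(\eta_{ut})$, equations \eqref{e:logc} and \eqref{e:newton}
yield
\[
\cc(\Ker D,\nabla^0)=\cc_\zeta(\Af_t)\,e^{d\theta_t}
=\cc_\zeta(\Af_t)+d\omega_t,
\]
where
\begin{equation}\label{e:omega}
\omega_t=\cc_\zeta(\Af_t)\wedge\sum_{k\ge1}\frac1{k!}\,
\theta_t\wedge(d\theta_t)^{k-1}.
\end{equation}

Finally, let $\Af$ be the Bismut superconnection. The convergence
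$\ch(\Af_v)\to\Omega$ holds in every $C^l$ norm, because $\ch(\Af_v)$ has
an asymptotic expansion in those norms. Hence $\ch(\Af_{ut})=O(e^{u/2})$
for all $u>0$, uniformly in $0<t\le1$. Dominated convergence in
\eqref{e:logc} gives
$\log\cc_\zeta(\Af_t)\to-\sum_{j\ge1}(j-1)!\,\Omega_{[2j]}$.
\end{proof}

\end{document}
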